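\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\s}{\slashed}
\newcommand{\ee}{\mathrm{e}}

\title{Power expansion of inclusive $B\to X_u\,l^-\bar\nu$ decays\\
with a cut on the hadronic mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fraction of $B\to X_u\,l^-\bar\nu$ events with
$M_X^2\le s_0\sim\Lambda_{\rm QCD}M_B$ includes a region of low recoil in
which the collinear expansion fails. A systematic expansion in
$\lambda=\Lambda_{\rm QCD}/M_B$ that covers this region is constructed to
all powers. It contains half-integer powers of $\lambda$, which are absent
for a cut on $P_+$. All of them cancel at $O(\alpha_s)$. The first one,
of order $\lambda^{3/2}$, is free of hadronic parameters and is calculated
in closed form at $O(\alpha_s^2)$ with full color dependence. For three
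light flavors it equals $-29.9\,\alpha_s^2\,(s_0/m_b^2)^{3/2}$, about nine
times its large-$\beta_0$ estimate.
\end{abstract}

\section{INTRODUCTION}

An inclusive measurement of $|V_{ub}|$ needs a prediction for the fraction
of $B\to X_u\,l^-\bar\nu$ events that pass a cut against the charm
background. For the most efficient cuts this fraction factorizes at leading
power in $\lambda=\Lambda/M_B$, where $\Lambda\equiv\Lambda_{\rm QCD}$. The
factors are a hard function, a jet function and the shape function, defined
in Soft-Collinear Effective Theory (SCET) and Heavy-Quark Effective Theory
(HQET) \cite{BM,BLNP}. The leading term is known at two loops \cite{GNP},
and three-loop ingredients are available \cite{Fael}. The first power
correction is known at tree level \cite{BLW,LS,BNP,BCMP}.

In the variables $P_\pm=E_H\mp|\vec P_H|$, the hadronic phase space is
$0\le P_+\le P_-\le M_B$, and $M_X^2=P_+P_-$. We denote the event fractions
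for the cuts $P_+\le\Delta_P\sim\Lambda$ and $M_X^2\le s_0\sim\Lambda M_B$
by $F_P$ and $F_M$. The second cut admits the tip
$P_+\sim P_-\sim\sqrt{s_0}$, where the final state is not a jet. In
Refs.~\cite{BLNP,Lange} the leading-power formula was extended into the tip,
whose contribution was found to scale as $\lambda^{(3-a)/2}$ with
$a\approx0.3$. The systematic treatment of power corrections to $F_M$ was
left as an open problem \cite{Lange}.

Later analyses combine shape functions with the exact phase space
\cite{Tackmann,LNP,GGOU}. The partonic distributions are known analytically
at $O(\alpha_s)$ \cite{DFN} and $O(\alpha_s^2\beta_0)$ \cite{GGR}, and
numerically at $O(\alpha_s^2)$ \cite{Broggio,Chen} and $O(\alpha_s^3)$
\cite{Chen}. To our knowledge, none of these works gives a power expansion
of $F_M$ that includes the tip, or determines its leading contribution.

We do both here. The expansion begins
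\begin{equation}\label{main}
 F_M=A_0+A_1
 -\frac{I}{\pi}\,\alpha_s^2(\sqrt{s_0})
 \left[\frac{\alpha_s(\sqrt{s_0})}{\alpha_s(m_b)}\right]^{4/\beta_0}
 \left(\frac{s_0}{m_b^2}\right)^{3/2}\big[1+O(\alpha_s)\big]
 +O(\lambda^2)\,.
\end{equation}
Here $A_0$ and $A_1$ are the leading and first subleading SCET expressions
with the limit $P_+\le\sqrt{s_0}$ removed,
$\beta_0=\frac{11}{3}C_A-\frac43T_Fn_f$, and
\begin{equation}\label{I}
 I=C_F\left[\frac{32}{9}\,(10-\ell)\left(C_F-\frac{C_A}{2}\right)
 +\frac{232}{9}\,C_A-\frac{32}{27}\,T_Fn_f\right],
 \qquad \ell=\sqrt2\,\ln(1+\sqrt2)\,.
\end{equation}
Powers of $\lambda$ are always understood up to logarithms.

We make the usual assumptions for inclusive decays: quark-hadron duality
for integrated rates, and the validity of the SCET, HQET and local operator
product expansions (OPE) in their respective domains, order by order in
$\alpha_s$. There are $n_f$ massless flavors, and charm-mass effects in
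loops are neglected.

\section{FACTORIZATION OF THE EVENT FRACTION}\label{sec:fact}

We write
\begin{equation}
 F_M=\int_0^{M_B}\!dP_-\,G(P_-)\,,\qquad
 G(P_-)=\int_0^{\min(P_-,\,s_0/P_-)}\!dP_+\,
 \frac1\Gamma\frac{d^2\Gamma}{dP_+dP_-}\,,
\end{equation}
and match two expansions of $G$, in the spirit of the method of regions
\cite{BS}.

For $P_-\gg\sqrt{s_0}$ we use SCET \cite{LS,BNP,BCMP}. It gives
$G=\sum_kG_k$, an expansion in $s_0/P_-^2$ at fixed $P_-/M_B$ and
$\Lambda P_-/s_0$. The powers $k$ are integers. The reason is that
transverse momenta of order $\sqrt{P_+P_-}$ occur only as loop momenta, and
their odd powers integrate to zero.

For $P_-\ll M_B$ all components of the hadronic momentum are small compared
with $m_b$, and the weak current can be matched onto HQET. The cut then
allows $P_+$ to range far above $\Lambda$, so the integrated rate has a
local OPE. This is the hybrid expansion of Refs.~\cite{Neubert,NB}, which
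was developed for the dilepton-mass cut of Ref.~\cite{BLL}. As in that case,
the resonance corner $P_\pm\sim\Lambda$ lies entirely inside the cut.

Both expansions hold in the window $\sqrt{s_0}\ll P_-\ll M_B$, where
\begin{equation}\label{overlap}
 G=\frac{P_-^2}{M_B^3}\sum_{j,k,l\ge0}c_{jkl}
 \left(\frac{P_-}{M_B}\right)^{j}
 \left(\frac{s_0}{P_-^2}\right)^{k}
 \left(\frac{\Lambda P_-}{s_0}\right)^{l}.
\end{equation}
The ratios $\Lambda/P_-$ and $\Lambda/M_B$ are products of the three shown.
At each order in $\alpha_s$ the $c_{jkl}$ are polynomials in $\ln P_-$.

Let $\Phi_{jkl}(P_-)$ be the primitive of a term in (\ref{overlap}) that has
the form $P_-^{3+j+l-2k}$ times a polynomial in $\ln P_-$. It is unique
unless
\begin{equation}\label{log}
 3+j+l=2k\,.
\end{equation}
In that case we choose the primitive that vanishes at a reference scale
$\nu_0$.

Now split the $P_-$ integral at a point $\nu$ in the window. By
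(\ref{overlap}), the two parts have the expansions
\begin{equation}\label{split}
 \int_\nu^{M_B}\!dP_-\,G_k=A_k-\sum_{j,l}\Phi_{jkl}(\nu)\,,\qquad
 \int_0^\nu\!dP_-\,G=\sum_{n\ge3}T_n+\sum_{j,k,l}\Phi_{jkl}(\nu)\,.
\end{equation}
These equations define the $\nu$-independent finite parts $A_k$ and $T_n$.
Rescaling $P_-$ by $M_B$ shows that $A_k\sim\lambda^k$. Rescaling it by
$\sqrt{s_0}$ shows that the second finite part is $(\sqrt{s_0}/M_B)^3$ times
a series in $\sqrt{s_0}/M_B$ and $\Lambda/\sqrt{s_0}$. Both ratios are of
order $\lambda^{1/2}$, and $T_n$ denotes the term of total order
$\lambda^{n/2}$.

For $\nu=\lambda^{1/4}M_B$, all three ratios in (\ref{overlap}) are positive
powers of $\lambda$. The truncation errors in (\ref{split}) can therefore be
pushed to any order. The $\Phi_{jkl}$ cancel in the sum, leaving
\begin{equation}\label{master}
 F_M=\sum_{k\ge0}A_k+\sum_{n\ge3}T_n\,,\qquad
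 A_k\sim\lambda^k\,,\qquad T_n\sim\lambda^{n/2}\,.
\end{equation}
Shape functions enter only the $A_k$. The low-recoil terms $T_n$ involve
only the parameters of the local OPE.

At small $P_-$ we have $G_k=O(P_-^{2-2k})$. Hence the $P_-$ integrals in
$A_0$ and $A_1$ converge, which justifies the prescription of
Ref.~\cite{BLNP} through first subleading power. From $k=2$ on, the
subtractions in (\ref{split}) are needed. A term $c_{jkl}$ is shared by
$A_k$ and $T_{3+j+l}$, so by (\ref{log}) the dependence on $\nu_0$ cancels
between $A_k$ and $T_{2k}$. The $T_n$ with odd $n$ are unambiguous, and they
are the only source of half-integer powers.

\section{PROPERTIES OF THE LOW-RECOIL TERMS}

In $T_3$ the $B$ meson is replaced by a static quark of velocity $v$, and
the lepton tensor is proportional to $v^\mu v^\nu-g^{\mu\nu}$. Let $P$ be
the momentum of the partons, with $s=P^2$ and
$E=v\cdot P=\sqrt s\cosh\eta$. Write their production amplitude as
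$\bar u(p)\,\mathcal M\,\gamma^\mu(1-\gamma_5)u_b$. With
$\tr=\frac14\mathrm{Tr}$,
\begin{equation}\label{rate}
 \frac{d\Gamma}{\Gamma}=\frac{192\pi^2}{m_b^3}\,C^2(\mu)\,
 \rho\,\frac{d^4P}{(2\pi)^4}\,,\qquad
 \rho=\sum\int\!d\Phi\;
 \tr\big[\s p\,\mathcal M\,\s v\,\overline{\mathcal M}\big]\,.
\end{equation}
The normalization follows from the tree-level expressions
$\rho=2\pi\delta(s)E$ and $d\Gamma/\Gamma=48E^2dE/m_b^3$. The HQET current
has the leading-logarithmic coefficient
$C(\mu)=[\alpha_s(\mu)/\alpha_s(m_b)]^{2/\beta_0}$ \cite{hybrid}. The only
other scale in $T_3$ is $\sqrt{s_0}$, so the choice $\mu=\sqrt{s_0}$ leaves
no large logarithms.

Integrating over $P$ at fixed $s$ is equivalent to integrating over $v$ at
fixed $P$. We define the velocity average
\begin{equation}
 \langle f\rangle=-\frac1{2\pi^2}\;\mathrm{f.p.}\!\int\frac{d^3v}{v^0}\,f(v)\,,
\end{equation}
where f.p.\ is the finite part for a large cutoff on $\eta$, as in
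(\ref{split}). Use $d^4P=\frac12s\,ds\,d^3v/v^0$, and note that
$\langle\rho\rangle\propto s^{-1/2}$ at the first nonvanishing order in
$\alpha_s$. At that order,
\begin{equation}\label{T3}
 T_3=-8\,C^2\left(\frac{s_0}{m_b^2}\right)^{3/2}\langle\rho\rangle_{s=1}\,.
\end{equation}

\subsection{VELOCITY AVERAGES}

The integrand of $\rho$ is odd in $v$. Set $s=1$ and consider large $\eta$.
For hard, hard-collinear and soft momenta alike, a product $v\cdot k$ scales
as an odd power of $\ee^\eta$. Invariants and integration measures scale as
even powers, up to exponents proportional to $d-4$. Thus only odd powers of
$\ee^\eta$ occur. This holds term by term, both before and after
integration over the parton momenta.

The finite part can therefore be computed by inserting $E^{-\delta}$ and
continuing to $\delta=0$, and no pole in $\delta$ arises at any stage. A
change of the timelike vector in the regulator gives $\delta$ times another
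odd integrand. It has no effect, so the average is Lorentz invariant. We may
also average at fixed parton momenta and set $\delta=0$ before integrating
over them. Endpoint singularities with half-integer exponents are then
defined by analytic continuation. Two rules suffice for all our averages.

\medskip\noindent
{\em Rule 1. An odd rational function whose only denominators are powers of
$v\cdot k_1$ and $v\cdot k_2$, with $k_1^2=k_2^2=0$, has zero average in
any dimension.}

To see this, average over the directions transverse to $k_1$ and $k_2$. The
result is a sum of monomials $(v\cdot k_1)^m(v\cdot k_2)^n$ with $m+n$ odd,
so that $m\ne n$. A boost by $\chi$ in the $k_1$--$k_2$ plane multiplies
such a monomial by $\ee^{(m-n)\chi}$ and leaves its average unchanged. The
average must vanish.

\medskip\noindent
{\em Rule 2. Let $K$ be future timelike, $k$ light-like, $\omega=v\cdot k$
and $\kappa=k\cdot K/\sqrt{K^2}$. If $f$ is an even polynomial in $v$ and
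$1/\omega$, then}
\begin{equation}\label{rule2}
 \left\langle\frac{f}{v\cdot K}\right\rangle=\frac{[f]}{\sqrt{K^2}}\,,
\end{equation}
{\em where $[f]$ is evaluated by setting $v\cdot K=0$ and using}
\begin{equation}\label{moments}
 [1]=1\,,\quad[\omega^2]=-\frac{\kappa^2}{3}\,,\quad
 [\omega^{-2}]=\frac1{\kappa^2}\,,\quad
 (v\cdot p_\perp)^2\to-\frac{|p_\perp|^2}{2}
 \left(1+\frac{\omega^2}{\kappa^2}\right).
\end{equation}
Here $p_\perp$ is orthogonal to $K$ and $k$, and odd powers of
$v\cdot p_\perp$ drop out. No higher moments will be needed. A special case
is $[v^\mu v^\nu]=\frac13(g^{\mu\nu}-K^\mu K^\nu/K^2)$.

To derive the rule, note that terms in $f$ proportional to $v\cdot K$ are
removed by Rule~1. The last relation in (\ref{moments}) is the azimuthal
average with $v^2=1$. Let $\chi$ be the rapidity of $v$ in the rest frame of
$K$. For even $m$, the angular average of $(\omega/\kappa)^m$ is
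$\sinh((m+1)\chi)/((m+1)\sinh\chi)$, which is a polynomial in
$\cosh^2\chi$. The finite part of
$\int_0^\infty d\chi\,\sinh^2\chi\,\cosh^{2n-1}\chi$ is $-\pi/2$ for $n=0$
and zero for $n\ge1$. Only the value of the polynomial at $\chi=i\pi/2$
survives, and it equals $(-1)^{m/2}/(m+1)$.

\subsection{CANCELLATION AT ONE LOOP}

The amplitude for the emission of one gluon is
$\mathcal M=gT^a(\s\varepsilon\s P/s-v\cdot\varepsilon/v\cdot k)$. By Rule~1,
$T_3$ vanishes at $O(\alpha_s)$. To see the cancellation explicitly,
integrate over the gluon angle. With $r=P_+/P_-$, this gives
\begin{align}
 \frac1\Gamma\frac{d^2\Gamma}{dP_+dP_-}
 &=\frac{3C_F\alpha_s}{2\pi m_b^3}\,P_-\,f(r)\,,\label{oneloop}\\
 f(r)&=-4\left(\frac1r+1-r-r^2\right)\ln r
 -7\left(\frac1r-1-r+r^2\right).\nonumber
\end{align}
Then $T_3$ is proportional to
\begin{equation}
 \mathrm{f.p.}\!\int_0^1\!dr\,r^{-3/2}f(r)
 =\frac{58}{9}+2-2-\frac{58}{9}=0\,.
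\end{equation}
The four terms come from the collinear orders $k=0,1,2,3$. Extending the
leading-power formula into the tip retains only the first of them.

The cancellation holds for every odd $n$. At $O(\alpha_s)$ the OPE
coefficients come from cuts through one or two partons. One-parton cuts are
supported at $s=0$ and give scaleless energy integrals or contact terms,
which carry integer powers of $\Lambda/M_B$. Two-parton cuts are products of
tree amplitudes expanded in the residual momenta, with $v$-dependent
denominators $v\cdot k$ only. For odd $n$, dimensional analysis makes them
odd in $v$, and Rule~1 applies. This agrees with the absence of half-integer
powers in the one-loop partonic spectrum \cite{DFN,AFR}.

The logarithmic case (\ref{log}) does occur at this order. Shifting
$P_\pm\to P_\pm-\bar\Lambda$ in (\ref{oneloop}), with $\bar\Lambda=M_B-m_b$,
adds $-\bar\Lambda\,(f+(1-r)f')$ to $P_-f$. Its $r^0$ term is
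$-22\bar\Lambda$. Thus $G$ contains
$-33\,C_F\alpha_s\bar\Lambda s_0/(\pi m_b^3P_-)$, and $A_2$ is meaningful
only together with $T_4$.

\section{THE LEADING LOW-RECOIL TERM AT TWO LOOPS}

We set $s=1$ and write $\langle\rho\rangle=\alpha_s^2I/(8\pi)$, so that
(\ref{T3}) takes the form shown in (\ref{main}). The three-body phase space
is $dx\,dy/(128\pi^3)$ in terms of pair invariants with $x+y+z=1$. A
three-parton state therefore contributes to $I$ the integral $\int dx\,dy$
of its averaged squared amplitude, with $g^4$ removed.

Purely virtual graphs do not contribute at $s\ne0$. Counterterms multiply
the one-gluon result, whose average vanishes in $d$ dimensions. The other
contributions turn out to be separately finite, so we evaluate them at
$d=4$. We use $e=v\cdot p$ for the energy of the $u$ quark.

\subsection{QUARK PAIRS}

Consider a gluon of momentum $K$ and mass squared $z$, and let
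$\Omega=v\cdot K$. The trace in (\ref{rate}) is
$(4E^2+z)/\Omega-E/\Omega^2$ plus a polynomial in $v$. The angular average
in the $K$ frame turns $E/\Omega^2$ into $(1+z)/(2z\Omega)$. Rule~2, with
$[E^2]=-(1-z)^2/(12z)$, then gives $-\frac16z^{-3/2}(1-z)(5+4z)$.

We multiply by the two-body phase space $(1-z)/(8\pi)$ and the spectral
weight $\alpha_sT_Fn_f\,dz/(3\pi z)$ of the pair. The result is
\begin{equation}\label{Iqq}
 I_{q\bar q}=-\frac29\,C_FT_Fn_f\int_0^1\!dz\,z^{-5/2}(1-z)^2(5+4z)
 =-\frac{32}{27}\,C_FT_Fn_f\,.
\end{equation}

\subsection{TWO GLUONS}

Let $x=2p\cdot k_1$, $y=2p\cdot k_2$, $z=2k_1\cdot k_2$,
$\omega_i=v\cdot k_i$ and $\Omega=\omega_1+\omega_2$. In terms of
color-ordered amplitudes, the color sum is
\[
 C_F\left(C_F-\frac{C_A}2\right)|\mathcal M_{12}+\mathcal M_{21}|^2
 +\frac{C_FC_A}{2}\left(|\mathcal M_{12}|^2+|\mathcal M_{21}|^2\right).
\]
The abelian combination has no pole in $\Omega$ and drops out by Rule~1.
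Including the symmetry factor,
$I_{gg}=\frac12C_FC_A\int dx\,dy\,\langle|\mathcal M_{12}|^2\rangle$. For
real polarization vectors with $v\cdot\varepsilon_i=0$,
\begin{align}
 \mathcal M_{12}&=\frac{\s\varepsilon_1(\s p+\s k_1)\s\varepsilon_2\s P}{x}
 +\s J\s P
 +\frac{(\varepsilon_1\cdot\varepsilon_2)(\omega_1-\omega_2)}{z\,\Omega}\,,
 \label{M12}\\
 J&=-\frac1z\big((\varepsilon_1\cdot\varepsilon_2)(k_1-k_2)
 +2(k_2\cdot\varepsilon_1)\,\varepsilon_2
 -2(k_1\cdot\varepsilon_2)\,\varepsilon_1\big)\,.\nonumber
\end{align}
The polarization sums have poles only in $\omega_i$. We thus need only the
square of the last term in (\ref{M12}) and its interference with the other
two. We have
\[
 \sum(\varepsilon_1\cdot\varepsilon_2)^2=1+c^2,\quad
 c=1-\frac{z}{2\omega_1\omega_2}\,,\quad
 e=\frac{y\omega_1+x\omega_2}{z}+v\cdot p_\perp\,,\quad
 |p_\perp|^2=\frac{xy}{z}\,.
\]
By Rule~1, we may set $\omega_1=-\omega_2=\omega$ in the coefficient of a
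simple pole in $\Omega$. Rule~2 then applies with $\kappa^2=z/4$. An arrow
below denotes the mean over $0\le x\le1-z$.

In the square, this mean replaces $e$ by $(1-z)\Omega/(2z)$ and leaves a
simple pole. Its contribution is
\begin{equation}\label{sq}
 2(1-z)\,z^{-7/2}\,[\omega^2(1+c^2)]=\frac{11}{3}(1-z)\,z^{-5/2}.
\end{equation}
The interference is $-4\omega(N_q/x+N_J)/(z\Omega)$, where
\[
 N_q=-\sum(\varepsilon_1\cdot\varepsilon_2)
 \tr[\s p\s\varepsilon_1(\s p+\s k_1)\s\varepsilon_2\s P\s v]\,,\qquad
 N_J=-\sum(\varepsilon_1\cdot\varepsilon_2)\tr[\s p\s J\s P\s v]\,.
\]
At $\Omega=0$ the traces are
\begin{align}
 zN_J={}&e\,(y-x)(c^2-2c-1)+\frac{4cze^2}{\omega}-(1-z)\,\omega\,(1+c^2)\,,
 \nonumber\\
 \omega N_q={}&\frac{2ze^3}{\omega}
 +e^2\left(2-4y+\frac{z(1-2x)}{\omega^2}\right)\nonumber\\
 &+e\left((z-2y)\,\omega+\frac{xy-1+z+z^2/4}{\omega}
 -\frac{zx(2y+z)}{4\omega^3}\right)\nonumber\\
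 &-(1-z)\,\omega^2+\frac y2-\frac{1-z}{2}\left(1-x+\frac z2\right)
 -\frac{z^2x}{4\omega^2}\,.
\end{align}
Applying (\ref{moments}), we find
\begin{align}
 [z\omega N_J]&=\frac{17}{6}(y-x)^2-\frac{28}{3}xy-\frac{11}{6}z(1-z)
 \;\to\;-\frac{11}{18}(1-z)(1+2z)\,,\label{NJ}\\
 \frac{[\omega N_q]}{x}&=-\frac{25y(1-2x)}{3z}-\frac{(y-x)(1+y-x)}{z}
 +\frac{11}{6}(1-2z)\;\to\;-\frac{31-20z+22z^2}{18z}\,.\nonumber
\end{align}
The collinear pole at $x=0$ has canceled. It cancels in any dimension,
because its residue is a splitting function times the one-gluon result.
Collecting the terms,
\begin{align}
 I_{gg}&=C_FC_A\int_0^1\!dz\,\frac{1-z}{z^{5/2}}
 \left(\frac{11}{18}(1-z)(5+4z)+\frac{31-20z+22z^2}{9}\right)\nonumber\\
 &=\left(\frac{88}{27}+\frac{452}{27}\right)C_FC_A=20\,C_FC_A\,.\label{Igg}
\end{align}
The first term, from (\ref{sq}) and (\ref{NJ}), combines with the integrand
of (\ref{Iqq}) into a multiple of $\beta_0$.

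\subsection{IDENTICAL QUARKS}

For the state $u(p_1)u(p_2)\bar u(p_3)$, let $K_i=p_i+p_3$, $x=K_1^2$,
$y=K_2^2$, $\Omega_i=v\cdot K_i$ and $e_i=v\cdot p_i$. The direct terms are
included in (\ref{Iqq}). The exchange term is
\begin{align}
 I_{\rm ex}&=-C_F\left(C_F-\frac{C_A}2\right)
 \int\frac{dx\,dy}{xy}\,\langle X\rangle\,,\\
 X&=\tr\left[\s p_1\left(\gamma_\mu\s P-\frac{v_\mu}{\Omega_2}\right)\s v
 \left(\s P\gamma_\nu-\frac{v_\nu}{\Omega_1}\right)
 \s p_2\gamma^\mu\s p_3\gamma^\nu\right].\nonumber
\end{align}
Up to a polynomial in $v$,
\begin{equation}
 X=\frac{4e_1e_2e_3-\frac12(ye_1+xe_2+ze_3)}{\Omega_1\Omega_2}
 +\left(\frac{2\tr[\s p_1\s p_2\s v\s P\s p_3\s v]}{\Omega_1}
 +(1\leftrightarrow2)\right).
\end{equation}
Since $2K_1\cdot K_2=1$, we can decompose $p_3$ as
\[
 p_3=\frac{y(1-2x)K_1+x(1-2y)K_2}{h}+p_\perp\,,\qquad
 |p_\perp|^2=\frac{xyz}{h}\,,\qquad h=1-4xy\,.
\]
After the transverse average, the first numerator in $X$ is an odd
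polynomial in $\Omega_1$ and $\Omega_2$. Each of its monomials cancels at
least one denominator, so Rule~2 applies to the two poles separately.

At $\Omega_1=0$ we have $e_1=-e_3$, $e_2=\Omega_2-e_3$, $[e_3^2]=-x/12$ and
$[(v\cdot p_\perp)^2]=-xyz/(3h)$. The remaining trace averages to
$z(1-z)/3$. Hence $\langle X\rangle=U(x,y)/\sqrt x+U(y,x)/\sqrt y$, with
\begin{align}
 U&=-\frac x6+\frac{x(1-2y)}{h}
 \left(\frac12-z-\frac x3-\frac{8xyz}{3h}\right)+\frac23z(1-z)\nonumber\\
 &=y\left(\frac23(1-2x-y)+\frac16+\frac{(1-2x)^2(1+4x)}{6h}
 -\frac{(1-2x)^3}{3h^2}\right).
\end{align}
The factor $y$ expresses the absence of a two-parton collinear pole in an
exchange term, which holds in any dimension. The $y$ integral is
\begin{equation}
 \int_0^{1-x}\frac{dy}{y}\,U=\frac{(1-x)(1-2x)}{6}
 -\frac{1-12x^2+16x^3}{12x}\,\ln|1-2x|\,.
\end{equation}
Integration by parts gives
$\int_0^1dx\,x^m\ln|1-2x|=\frac83(1-\ell)$, $2\ell-4$ and
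$\frac13\ell-\frac{10}9$ for $m=-\frac52$, $-\frac12$ and $\frac12$. The $x$
integral with weight $x^{-3/2}$ is therefore
$\frac{16}{9}\ell-\frac{104}{27}$, and
\begin{equation}\label{Iex}
 I_{\rm ex}=C_F\left(C_F-\frac{C_A}2\right)
 \left(\frac{208}{27}-\frac{32}{9}\,\ell\right).
\end{equation}

\subsection{ONE REAL AND ONE VIRTUAL GLUON}

The final state is $u(p)g(k)$, with $\omega=v\cdot k$ and $E=e+\omega$. We
use Feynman gauge in the loop and take $v\cdot\varepsilon=0$ for the real
gluon. Graphs without an attachment to the static line are removed by
Rule~1. Graphs in which the static line emits the real gluon, directly or
through a vertex correction, are proportional to $v\cdot\varepsilon$.

Three graphs remain. In each, the static quark emits a gluon of momentum
$L$, which scatters with the quark of momentum $P-L$ into the final state.
The static propagator has its pole in the upper half of the $L^0$ plane. We
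close the contour below, as in loop-tree duality \cite{LTD}. The residues
lie at $L=n$, $p+n$, $k+n$ and $P+n$, with $n$ future light-like.

Put $x=2n\cdot k$ and $y=2n\cdot p$, both ranging from $0$ to $\infty$. The
residue at $L=n$ vanishes by Rule~1. At $L=p+n$, Rule~2 gives pure
half-integer powers of $y$, whose integrals are scaleless. The same happens
with $x$ at $L=k+n$. Only $L=P+n$ survives. With $Z=L^2=1+x+y$, its pole
part in $v\cdot L$ is
\begin{gather}
 \mathcal M^{(1)}=-g^3T^a\int\frac{d^3n}{(2\pi)^32n^0}\,
 \frac{\big(C_FR_1+(C_F-\frac12C_A)R_2+\frac12C_AR_3\big)\,\s n}
 {Z\;v\cdot L}\,,\\
 R_1=\s\varepsilon\s P\s v\,,\qquad
 R_2=-\frac{\s v(\s n+\s k)\s\varepsilon}{x}\,,\qquad
 R_3=\frac{2\omega\s\varepsilon+2(\varepsilon\cdot L)\s v}{y}\,.\nonumber
\end{gather}
The $n$ measure times the two-body phase space is again
$dx\,dy/(128\pi^3)$. Let
$S_i=\sum\tr[\s pR_i\s n\s v\s P\s\varepsilon]$. The interference with the
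tree amplitude gives
\begin{equation}
 I_{\rm rv}=-2C_F\int\frac{dx\,dy}{Z^{3/2}}
 \left\{\left(C_F-\frac{C_A}2\right)[S_1+S_2]
 +\frac{C_A}2\,[S_1+S_3]\right\}.
\end{equation}

Define $\sigma=x+y$, $W=-4eE^2-\frac12\sigma e+\frac12(1-y)E$ and
$Y=\frac12(xe-y\omega-E)$. At $v\cdot L=0$ the traces are
\begin{align}
 S_1={}&\frac W\omega-4E\omega-x\,,\nonumber\\
 xS_2={}&-2\sigma e^2-2(1+x)eE-2(1+y)E^2-yZ
 -\frac{8Ee^2+(y-x)e+(1+y)E}{2\omega}\,,\nonumber\\
 yS_3={}&2\omega\big((y-1)E-\sigma e\big)
 +\left(\frac Z{\omega^2}-2\right)\left(2Ee+\frac y2\right)
 +2(2+\sigma)Ee\nonumber\\
 &+2(1+y)E^2+yZ-x+4EY+\frac{ZW-2Y}{\omega}\,.
\end{align}
We change variables to $t=1/(1+x)\in[0,1]$ and $w=Zt\in[1,\infty)$. Rule~2
applies with $\kappa^2=1/(4tw)$, $e=(xy-Z)\,t^2\omega+v\cdot p_\perp$ and
$|p_\perp|^2=xy\,t^2$. It yields
\begin{align}
 [S_1+S_2]&=-\frac{2(2w^2-2w+1)}{3t}+\frac{8w^2-6w+2}{3}
 +\frac{t\,(12w-16w^2)}{3}\,,\label{S12}\\
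 [S_1+S_3]&=-\frac{2(2w^2-2w+1)}{3t}+12w^2-4w+1+t\,(12w-32w^2)
 \nonumber\\
 &\quad+\frac{t^2(80w^2-32w-2)}{3}\,.\label{S13}
\end{align}
The poles at $x=0$ and $y=0$ have canceled. Both cancellations hold in any
dimension. At $x=0$ the on-shell collinear quark-gluon vertex vanishes. At
$y=0$ the exchanged gluon is longitudinal and decouples from the residue by
the Ward identity.

The measure is $dt\,dw\,(tw)^{-3/2}$, so a monomial $t^mw^j$ integrates to
$4/((2m-1)(1-2j))$. The integrals of (\ref{S12}) and (\ref{S13}) are
$-376/27$ and $-52/9$. Therefore
\begin{equation}\label{Irv}
 I_{\rm rv}=\frac{752}{27}\,C_F\left(C_F-\frac{C_A}2\right)
 +\frac{52}{9}\,C_FC_A\,.
\end{equation}

The scalar triangle tests the exchange of integrations and the analytic
continuation. At fixed $v$, Feynman parameters give
\[
 \mathrm{Re}\int\frac{d^4L}{\pi^2}\,
 \frac{i}{L^2\,(v\cdot L-i0)\,(P-L)^2}
 =-2\int_0^\infty\!d\xi\,\frac{\ln(\xi+2E)}{\xi^2+2\xi E+1}
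 =-\frac{H(\eta)}{\sinh\eta}\,,
\]
where $H(0)=0$ and $H'=4\ln(2\cosh\eta)$. Two integrations by parts give
$\mathrm{f.p.}\int_0^\infty d\eta\,H\sinh\eta=-2\pi$, so the velocity
average is $-4$. The single residue used above gives the same value,
$\int dx\,dy\,Z^{-3/2}=-4$.

The sum of (\ref{Iqq}), (\ref{Igg}), (\ref{Iex}) and (\ref{Irv}) is
(\ref{I}). Together with (\ref{master}) and (\ref{T3}), this establishes
(\ref{main}).

\section{COMPARING THE CUTS ON $M_X$ AND $P_+$}

For $n_f=3$ we have $I=93.8$ and $I/\pi=29.9$. The large-$\beta_0$
approximation would give $I=\frac89C_F\beta_0=10.7$. Calculations with exact
phase space contain $T_3$ implicitly, to the accuracy of their partonic
input. Those based on the $O(\alpha_s^2\beta_0)$ distributions thus include
about 11\% of it.

As an illustration, take $\sqrt{s_0}=1.87$~GeV, $m_b=4.8$~GeV,
$\alpha_s(m_b)=0.22$ and $\alpha_s(\sqrt{s_0})=0.30$. Then
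$T_3\approx-0.18$, or $-0.09$ if all couplings are evaluated at $m_b$. These
numbers should not be added to existing predictions. The expansion parameter
$\sqrt{s_0}/m_b$ is about 0.4, and the two-loop terms of order $\lambda$ and
$\lambda^2$, which we have not computed, may compensate much of $T_3$. The
numbers do show that power counting alone does not justify dropping the tip
at two loops.

For the $P_+$ cut, the construction of Section~\ref{sec:fact} applies with
$\sqrt{s_0}$ replaced by $\Lambda$ as the low-recoil scale. The overlap
terms are $(P_-^2/M_B^3)(P_-/M_B)^j(\Lambda/P_-)^k$, and the low-recoil
region contributes at orders $\lambda^{3+j}$. The two cuts are compared in
Table~\ref{tab}. The comparison supports the case for the $P_+$ cut made in
Refs.~\cite{Lange,Pplus}.

\begin{table}[h]
\centering
\caption{\label{tab}Structure of the power expansion for the two cuts.}
\begin{tabular}{lll}
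\hline
 & $F_M$ & $F_P$\\
\hline
Powers of $\lambda$ & $0,\,1,\,\frac32,\,2,\,\frac52,\dots$
 & $0,\,1,\,2,\,3,\dots$\\
Collinear $P_-$ integrals converge through & $\lambda$ & $\lambda^2$\\
First low-recoil term & $\alpha_s^2\lambda^{3/2}$, perturbative
 & $\lambda^3$, non-perturbative\\
\hline
\end{tabular}
\end{table}

\section{CONCLUSION}

The event fraction with a hadronic-mass cut has the systematic expansion
(\ref{master}), in which collinear terms with integer powers of $\lambda$
are accompanied by low-recoil terms given by a local OPE. This answers the
question raised in Ref.~\cite{Lange}. The tip first contributes at order
$\alpha_s^2\lambda^{3/2}$, with the coefficient (\ref{I}), which replaces
the earlier estimate $\lambda^{(3-a)/2}$. A numerical prediction complete
through this order also requires the radiative corrections to $A_1$, which
are not addressed here.

The result can be tested without hadronic input. The partonic spectrum
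$(1/\Gamma)\,d\Gamma/d\hat s$, with $\hat s=s/m_b^2$, must contain the term
$-\frac{3}{2\pi}I\alpha_s^2\sqrt{\hat s}$ at small $\hat s$. We have not
compared this term with the numerical distributions of
Refs.~\cite{Broggio,Chen}, for which it provides an analytic constraint in
each color structure.

\end{document}
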